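\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,fullpage}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{On a theorem of de Bruijn for eventually periodic\\ representation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all families of sets of non-negative integers whose representation function is eventually periodic, and in particular those that represent every large integer exactly $k$ times. Apart from an elementary case, each set is the direct sum of a finite set and a dilate of a member of one of de Bruijn's number systems. As an application we obtain the sharp form of the S\'ark\"ozy--Szemer\'edi theorem on additive complements for any number of sets and any multiplicity.
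\end{abstract}

\section{Introduction}

Let $(A_i)_{i\in I}$ be a finite or countable family of subsets of $\NN_0$, each containing $0$, and let
\[
	r(n)=\#\Big\{(a_i)_{i\in I} : a_i\in A_i,\ \sum_{i\in I}a_i=n\Big\}
\]
be its representation function. We consider the problem of finding all families for which $r(n)$ equals a constant $k$, or more generally is periodic, from some point on. Two cases are classical. If there are finitely many sets and only one is infinite, then the pigeonhole principle shows that $r$ is eventually periodic exactly when that set is, as in Newman~\cite{Newman}. If $r(n)=1$ for \emph{every} $n\geq0$, the family is called an \emph{additive system}. De Bruijn~\cite{deBruijn} (see also~\cite{Nathanson}) proved that these are precisely the families
\begin{equation}\label{eq:deBruijn}
	A_i=\Big\{\text{finite sums }\sum_{\pi(j)=i}\varepsilon_jt_j \ :\ \varepsilon_j\in\NN_0,\ \varepsilon_j<t_{j+1}/t_j\Big\},
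\end{equation}
where each of the \emph{place values} $1=t_0<t_1<\cdots$ divides the next and $\pi\colon\NN_0\to I$ is any map.

De Bruijn's proof is an induction that starts at $n=1$, so it does not tolerate even finitely many exceptions. Recent work on the eventual problem concerns two infinite sets and $k=1$. Fang and S\'andor~\cite{FangSandor} asked whether a pair other than~\eqref{eq:deBruijn} can represent every integer, and every large integer only once. Write $A(x)$ for the number of elements of $A$ up to $x$. For pairs with $r(n)\geq 1$ for all large $n$, a line of research going back to S\'ark\"ozy and Szemer\'edi~\cite{SarkozySzemeredi,FangChen,YangZhao} studies when $A_1(x)A_2(x)-x$ can fail to tend to infinity. Van Doorn, Liu and Tang~\cite{DLT} proved Chen's conjecture that this forces $\limsup A_1(x)A_2(x)/x\geq3/2$. They gave examples built from factorisations of cyclic groups, and asked whether the failure is equivalent to $r(n)=1$ for large $n$. These arguments use the fact that distinct sums give distinct differences, which has no evident analogue for $k\geq2$. Complements of higher multiplicity were considered by Narkiewicz~\cite{Narkiewicz} and systems of more sets by Kiss and S\'andor~\cite{KissSandor}, but we know of no earlier structure theorem for $k\geq 2$.

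Our main result solves the problem for all multiplicities, all periods and any number of sets. We write $F\oplus C$ for a sumset in which all sums are distinct, and $mC=\{mc:c\in C\}$.

\begin{theorem}\label{thm:main}
	Suppose that at least two of the sets $A_i$ are infinite, or that infinitely many of them differ from $\{0\}$. Then $r$ is finite and eventually periodic if and only if there are an integer $m\geq1$, an additive system $(C_i)_{i\in I}$ and finite sets $F_i\subset\NN_0$, all but finitely many equal to $\{0\}$, such that
	\[
		A_i=F_i\oplus mC_i\qquad\text{for all } i\in I.
	\]
	In this case $r(n)$ equals, for large $n$, the number of $(x_i)\in\prod_iF_i$ with $\sum_ix_i\equiv n \pmod m$.
\end{theorem}

In particular, $r(n)=k$ for large $n$ exactly when the finite sets cover every residue modulo $m$ precisely $k$ times. For instance, $\{0,1\}\oplus2C_1$ and $\{0,3\}\oplus2C_2$ represent every $n\geq3$ twice. The theorem also lists all direct sum decompositions of an eventually periodic set, a question that Nathanson~\cite[Remark 3]{Nathanson} raises for general sets. For counting functions it gives the following.

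\begin{theorem}\label{thm:counting}
	Let $h\geq2$ and $k\geq1$, and let $A_1,\dots,A_h\subseteq\NN_0$ be infinite sets with $r(n)\geq k$ for all large $n$. Put $\Lambda(x)=A_1(x)\cdots A_h(x)$. Then $\Lambda(x)-kx$ fails to tend to infinity if and only if $r(n)=k$ for all large $n$. If so, then
	\[
		2-2^{1-h}\ \leq\ \limsup_{x\to\infty}\frac{\Lambda(x)}{kx}\ \leq\ 2,
	\]
	and both bounds are attained for every $h$ and $k$.
\end{theorem}

For $h=2$ and $k=1$ the two bounds are those of~\cite{DLT} and of Chen and Fang, and the equivalence is the question mentioned above.

We work with generating functions, in the manner of Dirac~\cite{Dirac}. They have no zeros near the unit circle. The main new step combines this with the fact that $k$ numbers are determined by $k$ power sums, and shows that the representations of $n$ change very little, in mean square, as $n$ increases. An iteration in the style of De Giorgi~\cite{DeGiorgi} then produces long gaps. Reflecting one set at such a gap gives a new solution with few repeated differences, and these can be classified combinatorially. Reflection at a gap is also used by Yang and Zhao~\cite{YangZhao} in the case $k=1$.

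\section{Preliminaries}

\paragraph{Generating functions.} Grouping several sets together produces multisets, so we allow multiplicities from the start. A \emph{pair of level $k\geq1$} consists of two power series
\[
	f(z)=\sum_{a\geq0}\alpha(a)z^a,\qquad g(z)=\sum_{b\geq0}\beta(b)z^b
\]
with non-negative integer coefficients and non-zero constant terms, neither of them a polynomial, such that $fg=\sum r(n)z^n$ satisfies $r(n)=k$ for all $n\geq n_0$, where $n_0\geq1$. Thus
\begin{equation}\label{eq:basic}
	f(z)g(z)=\frac{P(z)}{1-z},\qquad P\in\ZZ[z],\quad \deg P\leq n_0,\quad P(0)>0 .
\end{equation}
The coefficients of $f$ and $g$ are at most $K=\max r$. Let $A$ and $B$ be their supports. For an interval $J$ put $A(J)=\sum_{a\in J}\alpha(a)$ and $A(x)=A([0,x])$, and likewise for $B$. Implied constants may depend on the pair. We write $f_{<m}$ and $f_{\geq m}$ for the parts of $f$ with exponents below $m$ and at least $m$, and $O(z^N)$ for a series divisible by $z^N$.

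\begin{definition}
	A pair is \emph{standard} if there are polynomials $F,G$ and positive integers $m_1<m_2<\cdots$, each dividing the next, such that
	\begin{equation}\label{eq:standard}
		f=F\prod_{j\text{ odd}}\Psi_j,\qquad g=G\prod_{j\text{ even}}\Psi_j,\qquad\text{where }\ \Psi_j=\frac{1-z^{m_{j+1}}}{1-z^{m_j}}.
	\end{equation}
\end{definition}

\begin{remark}\label{rmk:normal}
	Absorbing $\Psi_1$ into $F$ shows that the definition is symmetric in $f$ and $g$. If we absorb $\Psi_1,\dots,\Psi_{j-1}$ for a large odd $j$, the new polynomials have degrees less than $m_{j-1}$ and $m_j$ respectively, because the degrees of the $\Psi_i$ telescope and both their odd and their even partial sums diverge. We may therefore assume that $m_1$ is as large as we wish, that $\deg F<m_1/2$ and that $\deg G<m_2/2$.
\end{remark}

Most of the paper is devoted to proving that every pair is standard.

\paragraph{Gaps.} A \emph{gap} of a power series is a pair $(x,m)$ of consecutive elements of its support. It has \emph{length} $m-x$ and \emph{ends} at $m$. Call a series \emph{sparse} if its support has $o(L)$ elements in any interval of length $L$, uniformly in the interval.

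\begin{lemma}\label{lem:count}
	For $x\geq1$ and every interval $J$ of length at most $x$ we have $A(x)B(x)\asymp x$, $A(J)\ll A(x)$ and $B(J)\ll B(x)$. Both $f$ and $g$ are sparse.
\end{lemma}

\begin{proof}
	We have $A(x)B(x)\geq\sum_{n\leq x}r(n)\gg x$. The sums from $J\times[0,x]$ lie in an interval of length $2x$, so $A(J)B(x)\leq K(2x+1)$. Since $B(x)\to\infty$, this gives all the claims about $f$, and those about $g$ follow by symmetry.
\end{proof}

\begin{lemma}\label{lem:transfer}
	Let $Q_1f_1=Q_2f_2$, where $f_1$ is sparse and $Q_1,Q_2$ are polynomials of degree at most $s$ with non-zero constant terms. If $(x,m)$ is a gap of $f_2$ that is long enough in terms of $f_1$ and $s$, then
	\[
		Q_1(f_1)_{<m}=Q_2(f_2)_{<m},\qquad Q_1(f_1)_{\geq m}=Q_2(f_2)_{\geq m},
	\]
	and $f_1$ has a gap of length at least $m-x-s$ ending at $m$.
\end{lemma}

\begin{proof}
	By sparseness there is an integer $y$ with $x+s<y\leq m$ such that $f_1$ has no exponent in $[y-s,y)$. Both $Q_1(f_1)_{<y}$ and $Q_2(f_2)_{<m}$ have degree less than $y$, while $Q_1(f_1)_{\geq y}$ and $Q_2(f_2)_{\geq m}$ are $O(z^y)$. Hence the first two are equal, and so are the last two. It follows that $(f_1)_{<y}$ is non-zero of degree at most $x+s$, and that $(f_1)_{\geq y}$ begins exactly at $z^m$.
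\end{proof}

\paragraph{Power sums.} For $n\geq n_0$, list the $k$ representations $n=a+b$, each repeated $\alpha(a)\beta(b)$ times. Let $\ba(n)$ and $\bb(n)$ be the $k$-tuples of their first and second summands. We compare real $k$-tuples by means of
\[
	\Delta(u,v)^2=\sum_{j=1}^k\Big(\sum_{i=1}^ku_i^j-\sum_{i=1}^kv_i^j\Big)^2,\qquad \Pi_u(t)=\prod_{i=1}^k(t-u_i).
\]

\begin{lemma}\label{lem:newton}
	There is a constant $\kappa=\kappa(k)$ such that the following holds for $L\geq1$ and $u,v\in[0,L]^k$.
	\begin{enumerate}
		\item[(i)] $|\Pi_u(t)-\Pi_v(t)|\leq\kappa L^{\kappa}\Delta(u,v)$ for all complex $t$ with $|t|\leq L+2$.
		\item[(ii)] If $0\leq y\leq L+1$ is at distance at least $\eta\in(0,1]$ from all $u_i$ and $v_i$, and $\phi$ is entire, then
		\[
			\Big|\sum_{u_i<y}\phi(u_i)-\sum_{v_i<y}\phi(v_i)\Big|\leq\kappa\,\eta^{-2k}L^{\kappa}\,\Delta(u,v)\max_{|t|\leq L+2}|\phi(t)| .
		\]
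	\end{enumerate}
\end{lemma}

\begin{proof}
	By Newton's identities, the coefficients of $\Pi_u$ are fixed polynomials in the first $k$ power sums of $u$. This gives (i), and the same bound for $\Pi_u'-\Pi_v'$. The difference in (ii) is
	\[
		\frac1{2\pi \mathrm{i}}\oint\phi\,\frac{(\Pi_u'-\Pi_v')\Pi_v+\Pi_v'(\Pi_v-\Pi_u)}{\Pi_u\Pi_v}\,dt ,
	\]
	taken around the rectangle with corners $-1\pm \mathrm{i}$ and $y\pm \mathrm{i}$. On this contour $|\Pi_u|,|\Pi_v|\geq\eta^k$.
\end{proof}

\section{Energy estimates}

The aim of this section is Proposition~\ref{prop:reflect}, which replaces a given pair by one whose differences are under control. Everything rests on the following estimate.

\begin{proposition}\label{prop:energy}
	There is $\sigma_0>0$ such that, uniformly for $0<\sigma\leq\sigma_0$ and integers $T\geq1$,
	\[
		\sum_{n\geq n_0+T}\Delta\big(\sigma\ba(n),\sigma\ba(n-T)\big)^2e^{-2\sigma n}\ll T .
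	\]
	The same holds with $\bb$ in place of $\ba$.
\end{proposition}

\begin{proof}
	Fix $T$. Put $p_j(n)=\sum_{a+b=n}\alpha(a)\beta(b)a^j$, so that $p_0=r$ and $p_j(n)=0$ for $n<0$. It suffices to show that
	\[
		E(\sigma)=\sum_{j=0}^k\sigma^{2j}\sum_{n\geq0}\big(p_j(n)-p_j(n-T)\big)^2e^{-2\sigma n}
	\]
	is $O(T)$. Let $\varphi(w)=f(e^{-w})$ and $\gamma(w)=g(e^{-w})$. As $P$ has finitely many zeros, \eqref{eq:basic} provides $\sigma_0\in(0,1]$ such that $\varphi$ does not vanish for $0<\operatorname{Re}w<2\sigma_0$. For $w=\sigma+\mathrm{i}\theta$ with $|\theta|\leq\pi$, consider the measure
	\[
		d\nu=\big|(1-e^{-Tw})\varphi(w)\gamma(w)\big|^2\,\frac{d\theta}{2\pi}.
	\]
	By Parseval's identity its mass is $\sum_n(r(n)-r(n-T))^2e^{-2\sigma n}\leq K^2(n_0+T)\ll T$, and
	\[
		E(\sigma)=\sum_{j=0}^k\int\Big|\sigma^j\frac{\varphi^{(j)}(w)}{\varphi(w)}\Big|^2d\nu .
	\]

	Let $M(w)\geq1$ be the maximum of $|\varphi(w+s)/\varphi(w)|$ over $|s|\leq\sigma/8$. On this disc $\lambda(s)=\log(\varphi(w+s)/\varphi(w))$ is analytic, with $\lambda(0)=0$ and $\operatorname{Re}\lambda\leq\log M$. The Borel--Carath\'eodory inequality gives $|\lambda^{(j)}(0)|\leq2\,j!\,(8/\sigma)^j\log M$. Differentiating $e^{\lambda}$, we get
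	\[
		\big|\sigma^j\varphi^{(j)}(w)/\varphi(w)\big|^2\ll(1+\log M)^{2k}\ll M\qquad(0\leq j\leq k).
	\]
	By Cauchy's formula, $M^2$ is at most four times the mean of $|\varphi(w+s)/\varphi(w)|^2$ over the circle $|s|=\sigma/4$. The Cauchy--Schwarz and Parseval relations now yield
	\begin{equation}\label{eq:upper}
		E(\sigma)^2\ll T\int M^2\,d\nu\ll T\max_{|s|=\sigma/4}\ \sum_{n\geq0}\big|W_s(n)-W_s(n-T)\big|^2e^{-2\sigma n},
	\end{equation}
	where $W_s(n)=\sum_{a+b=n}\alpha(a)\beta(b)e^{-sa}$.

	Since $|W_s(n)|\leq Ke^{\sigma n/4}$, the terms with $n<n_0+T$ contribute $O(T)$ to the last sum. For larger $n$, apply Lemma~\ref{lem:newton}(ii) to $\sigma\ba(n)$ and $\sigma\ba(n-T)$, with $L=1+\sigma n$, $y=L+1$, $\eta=1$ and $\phi(t)=e^{-st/\sigma}$. The $n$-th term is then
	\[
		\ll(1+\sigma n)^{2\kappa}e^{-3\sigma n/2}\,\Delta\big(\sigma\ba(n),\sigma\ba(n-T)\big)^2\ll e^{-\sigma n}\sum_{j=1}^k\sigma^{2j}\big(p_j(n)-p_j(n-T)\big)^2 .
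	\]
	Hence \eqref{eq:upper} gives $E(\sigma)^2\ll T\,(T+E(\sigma/2))$. In terms of $\mathcal E=1+E/T$, this says that $\mathcal E(\sigma)\leq c_0\,\mathcal E(\sigma/2)^{1/2}$, with $c_0\geq1$ independent of $\sigma$ and $T$. Iterating $l$ times,
	\[
		\mathcal E(\sigma)\leq c_0^2\,\mathcal E(2^{-l}\sigma)^{2^{-l}}.
	\]
	The trivial bound $p_j(n)\leq Kn^j$ shows that $\mathcal E(2^{-l}\sigma)\ll2^l/\sigma$. Letting $l\to\infty$, we conclude that $\mathcal E(\sigma)\leq c_0^2$.
\end{proof}

\begin{proposition}\label{prop:gaps}
	After interchanging $f$ and $g$ if necessary, there is $c\in(0,1]$ such that $f$ has infinitely many gaps $(x,m)$ with $m\geq(1+c)x$.
\end{proposition}

\begin{proof}
	By Lemma~\ref{lem:count} we may assume that $B(x)/x^{1/3}$ is unbounded. Its record values give arbitrarily large integers $X$ with
	\begin{equation}\label{eq:record}
		B(t)\leq(t/X)^{1/3}B(X)\qquad(1\leq t\leq X).
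	\end{equation}
	In particular $B(X)\geq X^{1/3}$, so $A(X)\ll X^{2/3}$. We shall fix a large integer $q$ and then take such an $X$ large in terms of $q$. No implied constant below depends on $q$ or $X$. Let $U$ be the power of two with $2^{-q-1}X<U\leq2^{-q}X$. It is enough to find an interval of length $U/4$ in $[X,2X]$ that contains no element of $A$. By Proposition~\ref{prop:energy},
	\begin{equation}\label{eq:local}
		\sum_{X\leq n<n+T\leq4X}\Delta\big(\ba(n)/X,\ba(n+T)/X\big)^2\ll T
	\end{equation}
	for each $T\geq1$, and likewise for $\bb$.

	\smallskip
	\emph{Step 1: an interval containing very little of $A$.} For $X\leq n<2X$, let $H(n)$ be the product of the entries of $\bb(n)/X$. Lemma~\ref{lem:newton}(i) with $t=0$ gives
	\begin{equation}\label{eq:H}
		\sum_{X\leq n<n+T<2X}\big(H(n+T)-H(n)\big)^2\ll T .
	\end{equation}
	By \eqref{eq:record}, at most $A(2X)B(\varepsilon X)\ll\varepsilon^{1/3}X$ of these $n$ have a representation with $b\leq\varepsilon X$. Fix $\varepsilon\in(0,1)$ so that this number is at most $X/16$. All other $n$ satisfy $H(n)\geq\delta:=\varepsilon^k$. Take $2^q$ disjoint blocks $V$ of $U$ consecutive integers in $[X,2X)$. On at least three quarters of them, the mean of $H$ is at least $\delta/2$.

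	Put $U_0=2^{-(4k+1)q}U$ and
	\[
		e(V)=\sum_T\frac1T\sum_{n,\,n+T\in V}\big(H(n+T)-H(n)\big)^2,
	\]
	where $T$ runs over the $(4k+1)q$ powers of two in $[U_0,U)$. By \eqref{eq:H} we have $\sum_Ve(V)\ll q$. So there is a block $V=[v,v+U)$ with mean at least $\delta/2$ and with $e(V)\ll q2^{-q}$. Bisect $V$ repeatedly down to blocks $J$ of length $U_0$. By Cauchy--Schwarz, each bisection changes the mean of $H$ by at most $e(V)^{1/2}$. For large $q$, the mean $H_J$ on every $J$ is therefore at least $\delta/2-O(q^{3/2}2^{-q/2})\geq\delta/3$. Moreover, by \eqref{eq:H},
	\[
		\sum_J\sum_{n\in J}(H(n)-H_J)^2=\frac1{U_0}\sum_J\sum_{\substack{n,n'\in J\\ n<n'}}(H(n)-H(n'))^2\ll\frac1{U_0}\sum_{T<U_0}T\leq U_0 .
	\]
	Hence only $O(U_0)$ integers $n\in V$ have $H(n)\leq\delta/4$.

	Let $V_0=[v,v+U/2)$. If $a\in A\cap V_0$ and $b\in B\cap[0,U/2]$, then $a+b\in V$ and $H(a+b)\leq2^{k-q}\leq\delta/4$ for large $q$. Thus $A(V_0)B(U/2)\ll U_0$. Lemma~\ref{lem:count} gives $B(X)\ll2^qB(U/2)$ and $A(X)B(X)\gg X$, so
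	\begin{equation}\label{eq:start}
		A(V_0)/A(X)\ll2^{-(4k+1)q}.
	\end{equation}

	\smallskip
	\emph{Step 2: an interval containing nothing of $A$.} Let $V_j$ be the half-open interval concentric with $V_0$ of length $(1+2^{-j})U/4$, and put $\eta_j=A(V_j)/A(X)$. We claim that
	\begin{equation}\label{eq:degiorgi}
		\eta_{j+1}\leq c_1\,4^{k(j+q)}\,\eta_j^{3/2}
	\end{equation}
	for a constant $c_1$ independent of $j$. We may assume that $\eta_j>0$, and then $\eta_j\geq1/A(X)\gg X^{-2/3}$.

	Let $1\leq T\leq X$. For any $n\geq X$, the number of $t\in\{1,\dots,T\}$ such that $\ba(n+t)$ has an entry in $V_j$ is
	\[
		\ll A(V_j)B(T)\ll\eta_jX^{2/3}T^{1/3},
	\]
	by Lemma~\ref{lem:count} and \eqref{eq:record}. This number is at most $T/2$ for a suitable integer $T\asymp\eta_j^{3/2}X$. Such an integer exists because $\eta_j^{3/2}X\gg1$, and it is at most $X$ for large $q$ because $\eta_j\leq\eta_0$.

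	The set $S=(A\cap V_{j+1})+(B\cap[0,X])$ lies in $[X,3X]$ and has at least $A(V_{j+1})B(X)/K\gg\eta_{j+1}X$ elements. Let $n\in S$, so that $\ba(n)$ has an entry $a\in V_{j+1}$. For at least $T/2$ values of $t\leq T$, all entries of $\ba(n+t)$ lie outside $V_j$, and so at distance $\gg2^{-j-q}X$ from $a$. For these $t$, Lemma~\ref{lem:newton}(i) at the point $a/X$ gives $\Delta(\ba(n)/X,\ba(n+t)/X)\gg2^{-k(j+q)}$. Summing \eqref{eq:local} over the shifts $1,\dots,T$, we obtain
	\[
		\eta_{j+1}X\cdot T\cdot4^{-k(j+q)}\ll T^2,
	\]
	which proves \eqref{eq:degiorgi}.

	Put $\eta^*=(c_116^k4^{kq})^{-2}\asymp2^{-4kq}$. By \eqref{eq:start}, we can fix $q$ so large that $\eta_0\leq\eta^*$. Induction using \eqref{eq:degiorgi} then gives $\eta_j\leq16^{-kj}\eta^*$ for all $j$. So $\bigcap_jV_j$, which has length $U/4$, contains no element of $A$.
\end{proof}

\begin{proposition}\label{prop:reflect}
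	Let $(f,g)$ be a pair of level $k$. After interchanging $f$ and $g$ if necessary, there is a series $f^*=\sum\alpha^*(j)z^j$ such that $(f^*,g)$ is a pair, of some level $k^*$, and
	\begin{equation}\label{eq:reflect}
		\sum_{j\geq0}\alpha^*(j)\beta(j+d)\leq k\qquad\text{for all } d\in\ZZ .
	\end{equation}
\end{proposition}

\begin{proof}
	Let $(x,m)$ run through the gaps of Proposition~\ref{prop:gaps}, and put $\sigma=1/x$ and $\rho=e^{-\sigma}$. Write $f_{<m}\,g=\sum N(n)z^n$. For $n\geq n_0$, $N(n)$ counts the entries of $\sigma\ba(n)$ that are at most $1$, and all other entries are at least $1+c$. Lemma~\ref{lem:newton}(ii) with $\phi=1$, $y=1+c/2$ and $\eta=c/2$ gives
	\[
		|N(n)-N(n-1)|\ll(1+\sigma n)^{\kappa}\Delta\big(\sigma\ba(n),\sigma\ba(n-1)\big)\qquad(n>n_0).
	\]
	By Proposition~\ref{prop:energy}, applied with $T=1$ and $\sigma/2$, the sum $\sum_n(N(n)-N(n-1))^2\rho^{2n}$ is bounded independently of $x$. In other words, $(1-\rho\zeta)f_{<m}(\rho\zeta)g(\rho\zeta)$ has bounded $L^2$ norm on the circle $|\zeta|=1$. On this circle
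	\[
		|f_{<m}(\rho\zeta)|=|f_{<m}(\rho/\zeta)|=e^{-1}\Big|\sum_{j=0}^x\alpha(x-j)\rho^{-j}\zeta^j\Big| .
	\]
	Consequently the Taylor coefficients of
	\begin{equation}\label{eq:reflected}
		(1-\rho\zeta)\Big(\sum_{j=0}^x\alpha(x-j)\rho^{-j}\zeta^j\Big)g(\rho\zeta)
	\end{equation}
	have bounded $\ell^2$ norm as well.

	Pass to a subsequence along which $\alpha(x-j)$ converges for each $j\geq0$, and call the limit $\alpha^*(j)$. Then $\alpha^*(0)\geq1$. The coefficients of \eqref{eq:reflected} converge to those of $(1-\zeta)f^*(\zeta)g(\zeta)$, which are square summable by Fatou's lemma. They are integers, so only finitely many are non-zero. Hence the coefficients of $f^*g$ are eventually equal to a constant $k^*$, and $k^*\geq1$ because $g$ is not a polynomial. Nor is $f^*$ a polynomial, since otherwise $f^*g$ would be sparse.

	Finally, for large $x$ in the subsequence, any given partial sum in \eqref{eq:reflect} is also a partial sum of $\sum_j\alpha(x-j)\beta(j+d)=r(x+d)=k$.
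\end{proof}

\section{Block relations}

We now classify the pairs with few repeated differences. If all sums $a+b$ are distinct, the hypothesis below is automatic. In general it will be supplied by Proposition~\ref{prop:reflect}.

\begin{proposition}\label{prop:blocks}
	Let $(f,g)$ be a pair of level $k$, and suppose that $D(d):=\sum_a\alpha(a)\beta(a+d)\leq k$ for all $d\in\ZZ$. Then $(f,g)$ is standard.
\end{proposition}

\begin{proof}
	The hypothesis is symmetric, so each step applies to both series.

	\smallskip
	\emph{Step 1: gaps of $f$ force gaps of $g$.} Let $(x,m)$ be a gap of $f$ of length $\ell>n_0$. We claim that
	\begin{equation}\label{eq:avoid}
		B\cap[m-a+n_0,\ m-a+\ell)=\emptyset\qquad\text{for all } a\in A \text{ with } a\leq x .
	\end{equation}
	Let $n_0\leq d<\ell$. For $0\leq a'\leq x$ we have $n_0\leq a'+d<m$, so $a'+d$ has $k$ representations and all of them have first summand at most $x$. Therefore
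	\[
		kA(x)=\sum_{a'\leq x}\alpha(a')\,r(a'+d)=\sum_{a\leq x}\alpha(a)\sum_{a'\leq x}\alpha(a')\beta(a'+d-a).
	\]
	The inner sum is a partial sum of $D(d-a)\leq k$. It must thus equal $k$ for every $a\in A$ with $a\leq x$, and the remaining terms of $D(d-a)$ must vanish. The term with $a'=m$ gives \eqref{eq:avoid}.

	\smallskip
	\emph{Step 2: after a long gap, $f$ starts afresh.} The coefficients of $f_{<m}\,g$ lie in $[0,K]$ and agree with $r$ below $m$. By \eqref{eq:avoid} they vanish on $[m+n_0,m+\ell)$. Hence
	\begin{equation}\label{eq:Q}
		(1-z)f_{<m}\,g=P-z^mQ+O(z^{m+\ell}),
	\end{equation}
	where $Q$ has degree at most $n_0$ and integer coefficients in $[-K,K]$. Comparing with \eqref{eq:basic}, we find that $Q(0)=\alpha(m)\beta(0)>0$ and
	\begin{equation}\label{eq:type}
		f_{\geq m}=z^muf+O(z^{m+\ell}),\qquad u=Q/P .
	\end{equation}
	Call $u$ the \emph{type} of the gap. There are finitely many types. Let $\mathcal U$ be the set of those that occur for arbitrarily long gaps.

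	We show that $\mathcal U$ is closed under multiplication. Let $u=Q/P$ and $u'$ belong to $\mathcal U$, and put $f_1=uf$. By \eqref{eq:type}, every finite block of coefficients of $f_1$ occurs in $f$, so $f_1$ is sparse. Take a gap of $f$ of type $u'$ and of large length $\ell'$, ending at $m'$. By Lemma~\ref{lem:transfer}, applied to $Pf_1=Qf$, the series $f_1$ has a gap of length at least $\ell'-n_0$ ending at $m'$, and
	\[
		(f_1)_{\geq m'}=uf_{\geq m'}=z^{m'}uu'f+O(z^{m'+\ell'}).
	\]
	Now take a gap of $f$ of type $u$ and of length at least $m'+\ell'$, ending at $m$. By \eqref{eq:type}, $f$ has a gap of length at least $\ell'-n_0$ ending at $m+m'$, and
	\[
		f_{\geq m+m'}=z^{m+m'}uu'f+O(z^{m+m'+\ell'}).
	\]
	The type of this gap is therefore $uu'+O(z^{\ell'-n_0})$. As there are finitely many types, it equals $uu'$ once $\ell'$ is large. So $uu'\in\mathcal U$.

	A finite subset of $\QQ(z)^\times$ that is closed under multiplication lies in $\{1,-1\}$, and all types are positive at $0$. Thus every long enough gap has type $1$. By \eqref{eq:Q}, there is $\ell_0$ such that
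	\begin{equation}\label{eq:fresh}
		f_{<m}\,g=P\,\frac{1-z^m}{1-z}+O(z^{m+\ell})\qquad\text{whenever }\ell\geq\ell_0,
	\end{equation}
	and likewise for the gaps of $g$.

	\smallskip
	\emph{Step 3: an alternating chain of gaps.} Fix $a_1\in A$ and $b_1\in B$, both at least $3n_0$, and enlarge $\ell_0$ so that $\ell_0>a_1+b_1$. A gap of length at least $\ell_0$ then begins at or after $a_1$ if it belongs to $f$, and at or after $b_1$ if it belongs to $g$. Call a gap of length $\ell$ \emph{dominant} if $\ell\geq\ell_0$ and all earlier gaps of the same series have length at most $\ell-n_0$.

	Dominant gaps exist. Indeed, as $f$ is sparse, it has a gap $(x,m)$ of length $\ell\geq2\ell_0$. By \eqref{eq:avoid} with $a=x$, the interval $[\ell+n_0,2\ell)$ lies inside a gap $(y,m')$ of $g$. This gap is longer than $\ell-n_0\geq\ell_0$, and the earlier gaps of $g$ have length at most $\max(b_1,y-b_1)\leq\ell-2n_0$.

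	Now let $(x,m)$ be a dominant gap of length $\ell$, say of $f$. The intervals in \eqref{eq:avoid} have length $\ell-n_0$, and consecutive ones are shifted by at most that amount. Their union is therefore $[\ell+n_0,m+\ell)$. So $g$ has a gap $(y,m')$ with $y<\ell+n_0$ and $m'\geq m+\ell$. Its length exceeds $m-n_0=\ell+x-n_0\geq\ell+2n_0$, while the earlier gaps of $g$ have length at most $y$. Hence it is dominant too. Furthermore,
	\begin{equation}\label{eq:block}
		f_{<m}\,g_{<m'}=P\,\frac{1-z^m}{1-z}.
	\end{equation}
	To see this, note that the two sides agree modulo $z^{m+\ell}$ by \eqref{eq:fresh}, and that both are polynomials of degree less than $m+n_0$.

	Repeating the argument, we obtain dominant gaps ending at $m_1<m_2<\cdots$ that belong alternately to $f$ and $g$. Let $\Theta_j$ be $f_{<m_j}$ for odd $j$ and $g_{<m_j}$ for even $j$. By \eqref{eq:block} we have $\Theta_j\Theta_{j+1}=P\,(1-z^{m_j})/(1-z)$, and so
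	\[
		\Theta_{j+2}\,(1-z^{m_j})=\Theta_j\,(1-z^{m_{j+1}}).
	\]
	Reducing modulo $1-z^{m_j}$ shows that the support of $\Theta_j$, viewed in $\ZZ/m_j\ZZ$, is invariant under adding $m_{j+1}$. By dominance, the arc from its largest element to $m_j\equiv0$ is strictly longer than every other arc between consecutive elements. The rotation must fix this arc, so $m_j$ divides $m_{j+1}$. Thus $\Theta_{j+2}=\Theta_j\Psi_j$, and \eqref{eq:standard} holds with $F=\Theta_1$ and $G=\Theta_2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:counting}}

We first remove the hypothesis on differences, and then pass from pairs to arbitrary families.

\begin{proposition}\label{prop:all}
	Every pair is standard.
\end{proposition}

\begin{proof}
	We use induction on the level $k$. Let $(f^*,g)$ be the pair of level $k^*$ from Proposition~\ref{prop:reflect}. If $k^*\geq k$, it is standard by \eqref{eq:reflect} and Proposition~\ref{prop:blocks}. If $k^*<k$, it is standard by induction. So we can write
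	\[
		f^*=F^*\prod_{j\text{ odd}}\Psi_j,\qquad g=G\prod_{j\text{ even}}\Psi_j,
	\]
	where, by Remark~\ref{rmk:normal}, $m_1$ is as large as we wish and $\deg F^*<m_1/2$. Then $f^*$ has a gap longer than $m_1/2$ ending at $m_1$. With $P^*=(1-z)f^*g$ we have $P^*f=Pf^*$, and Lemma~\ref{lem:transfer} gives $P^*f_{<m_1}=PF^*$. Dividing these two identities, we obtain $f=f_{<m_1}\prod_{j\text{ odd}}\Psi_j$.
\end{proof}

\begin{lemma}\label{lem:split}
	Let the $f_i$ be power series with non-negative integer coefficients and constant term $1$. Suppose that $\prod_if_i=F(z)C(z^m)$, where $F$ is a polynomial of degree less than $m/2$ and $F(0)=1$. Then $f_i=F_i(z)C_i(z^m)$, where the polynomials $F_i$ and the series $C_i$ have non-negative integer coefficients and constant term $1$, $\prod_iF_i=F$ and $\prod_iC_i=C$.
\end{lemma}

\begin{proof}
	Every sum of exponents taken from distinct $f_i$ occurs in the product, so its least residue modulo $m$ is at most $\deg F$. Adding one exponent at a time, we see that the residues never add up to $m$ or more. Let $\tilde f_i(z,w)$ arise from $f_i$ by replacing $z^{qm+s}$ with $z^sw^q$ for $0\leq s<m$. As no carries occur, $\prod_i\tilde f_i=F(z)C(w)$.

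	Each $\tilde f_i$ therefore divides $F(z)$ in the ring $\CC((w))[z]$. Since $F$ splits into linear factors over $\CC$, we get $\tilde f_i=F_i(z)C_i(w)$ with $F_i\in\CC[z]$ and $F_i(0)=1$. Then $C_i(w)=\tilde f_i(0,w)$ and $F_i(z)=\tilde f_i(z,0)$, and the remaining assertions follow.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.} Let $f_i=\sum_{a\in A_i}z^a$. If $A_i=F_i\oplus mC_i$ as in the statement, then $\prod_if_i$ is the product of the generating polynomials of the $F_i$, divided by $1-z^m$. This proves sufficiency and the formula for $r(n)$.

Conversely, let $r$ be finite and eventually periodic with period $p$. Each positive integer lies in finitely many $A_i$, so all products of the $f_i$ are well defined. Adjoin the set $\{0,\dots,p-1\}$ to the family. The new representation function $r(n)+\dots+r(n-p+1)$ is eventually constant, and the constant is positive because $r$ has infinite support. By hypothesis, we can divide the enlarged family into two parts whose products $f$ and $g$ are not polynomials. Then $(f,g)$ is a pair.

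By Proposition~\ref{prop:all} and Remark~\ref{rmk:normal}, we have \eqref{eq:standard} with $m:=m_1\geq p$, $\deg F<m_1/2$ and $\deg G<m_2/2$. The odd factors $\Psi_j$ are polynomials in $z^{m_1}$, and the even ones are polynomials in $z^{m_2}$. Apply Lemma~\ref{lem:split} to $f$ with modulus $m_1$ and to $g$ with modulus $m_2$. Since $m$ divides $m_2$, this gives $f_i=F_i(z)C_i(z^m)$ for all $i$, with
\[
	\prod_iF_i=FG,\qquad\prod_iC_i(z^m)=\prod_{j\geq1}\Psi_j=\frac1{1-z^m}.
\]
All but finitely many $F_i$ equal $1$. The adjoined set has $C_i=1$, because its elements are less than $m$. As $f_i$ has coefficients in $\{0,1\}$, so do $F_i$ and $C_i$. Their supports are the required sets. \qed

\paragraph{Proof of Theorem~\ref{thm:counting}.} As in~\cite{SarkozySzemeredi}, the inequality $\sum_{n\leq x}r(n)\leq\Lambda(x)$ shows that $\Lambda(x)-kx\to\infty$ unless $r(n)=k$ for all large $n$. Assume the latter. Translate the sets so that they contain $0$, apply Theorem~\ref{thm:main}, and translate back. We obtain $A_i=F_i\oplus mC_i$ with finite sets $F_i$ satisfying $\prod_i|F_i|=km$. The $C_i$ have the form \eqref{eq:deBruijn}, and $\pi$ takes every value infinitely often.

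Put $m_j=mt_j$. Let $A_{i,j}$ be the part of $A_i$ that uses only place values below $t_j$, and let $x_{i,j}=\max A_{i,j}$. Then
\begin{equation}\label{eq:sizes}
	\prod_i|A_{i,j}|=km_j,\qquad\sum_ix_{i,j}=m_j+O(1).
\end{equation}
Every $x_{i,j}$ tends to infinity with $j$. So for large $j$ we have $x_{i,j}<m_j$, and hence $A_{i,j}=A_i\cap[0,m_j)$. It follows that $\Lambda(x)-kx=k$ for $x=m_j-1$, which proves the equivalence.

Only the set with index $i=\pi(j)$ meets $[m_j,m_{j+1})$, and there it consists of the translates of $A_{i,j}$ by multiples of $m_j$. For $x$ in this interval we thus have $\Lambda(x)\leq(\lfloor x/m_j\rfloor+1)km_j\leq2kx$, which is the upper bound. We also have
\begin{equation}\label{eq:peak}
	\frac{\Lambda(x)}{kx}=\frac2{1+x_{i,j}/m_j}\qquad\text{at }x=m_j+x_{i,j}.
\end{equation}
Given a large $j$, let $j_i\geq j$ be least with $\pi(j_i)=i$, and relabel the sets so that $j_1<\dots<j_h$. Then $x_{i,j_i}=x_{i,j}$ and $m_{j_i}\geq2^{i-1}m_j$. By \eqref{eq:sizes}, the least of the ratios $x_{i,j_i}/m_{j_i}$ is at most $1/(2^h-1)+o(1)$. Inserting this in \eqref{eq:peak} gives the lower bound.

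For sharpness take $m=1$, $F_1=\{0,\dots,k-1\}$ and $F_i=\{0\}$ for $i>1$. Give $C_1$ no place value below $k$, and let $\pi(j)\equiv j\pmod h$ for large $j$. If $t_{j+1}/t_j\to\infty$, then \eqref{eq:peak} tends to $2$. Now let $t_j=2^j$. It suffices to evaluate $\Lambda(x)/(kx)$ at elements $x\in[2^j,2^{j+1})$ of $A_{\pi(j)}$. If $\varepsilon_l$ denotes the binary digit of $x$ at the place $2^{j-hl}$, the value is
\[
	\frac{1+\sum_{l\geq1}\varepsilon_l2^{-l}}{1+\sum_{l\geq1}\varepsilon_l2^{-hl}}+o(1).
\]
This fraction is less than $2$, and changing a digit from $0$ to $1$ adds at least twice as much to the numerator as to the denominator. It is therefore bounded by its value when all $\varepsilon_l=1$, which is $2-2^{1-h}$. \qed

\section{Concluding Remarks}

Theorem~\ref{thm:main} reduces the problem to the finite one of covering a cyclic group evenly by a sum of sets. No further reduction is possible: given any sets $F_i\subseteq\{0,\dots,m-1\}$ containing $0$, all but finitely many trivial, the sums $F_i+mC_i$ are direct for every additive system.

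The boundedness of $r$ enters through Lemma~\ref{lem:newton}, and it is essential for the result itself. Let $S$ be the set of sums of distinct powers of $4$, so that $S\oplus2S=\NN_0$. The sums $A=S\oplus6S$ and $B=2S\oplus3S$ are direct, since $\{0,1,6,7\}$ and $\{0,2,3,5\}$ are complete residue systems modulo $4$. Their generating functions $f$ and $g$ have product $1/((1-z)(1-z^3))$, so $r(n)=\lfloor n/3\rfloor+1$ and both sets have positive lower density. Yet $f$ is not rational, because $f(z)=(1+z)(1+z^6)f(z^4)$ would force its degree to be $-7/3$. A set of positive lower density of the form in Theorem~\ref{thm:main} is eventually periodic, so $A$ is not of that form. Its generating function is still an infinite product of cyclotomic polynomials, which suggests the following question.

\begin{question}
	Let $A,B\subseteq\NN_0$ be infinite sets whose representation function is eventually a quasi-polynomial. Must the generating function of $A$ be a rational function times a product $\prod_{n\geq1}(1-z^n)^{e_n}$ with bounded integer exponents $e_n$?
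\end{question}

\end{document}
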